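\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{A short proof of the discrepancy bounds for sequences indexed by the sum-of-digits function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kritzer, Larcher and Pillichshammer proved that Halton- and $(t,s)$-sequences indexed by the sum-of-digits function have discrepancy of order between $1/\sqrt{\log N}$ and $(\log\log N)^s/\sqrt{\log N}$. We derive their theorem, under a weaker hypothesis, by changing one digit from $0$ to $1$ and computing two variances. Applying the argument twice saves a factor $\log\log N$ for Halton-sequences. We also give a short proof of their general result on index-transformations.
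\end{abstract}

\section{Introduction}

The {\it discrepancy} of a sequence $X=(\bsx_n)_{n\ge0}$ in $[0,1)^s$ is
\[
D_N(X):=\sup_J\left|\frac{\#\{0\le n<N:\bsx_n\in J\}}{N}-\lambda(J)\right|,
\]
where $J$ runs through the half-open axis-parallel boxes in $[0,1)^s$ and $\lambda$ denotes volume. Uniform distribution of $X$ means that $D_N(X)\to0$. The {\it uniform discrepancy} $\widetilde D_N(X):=\sup_{k\ge0}D_N((\bsx_{n+k})_{n\ge0})$ takes into account every run of $N$ consecutive terms. For background, see \cite{KN,Nie}.

Fix an integer $q\ge2$, let $s_q(n)$ be the sum of the base $q$ digits of $n$, and put $X^{(q)}:=(\bsx_{s_q(n)})_{n\ge0}$. Drmota and Larcher \cite{DL} estimated the discrepancy of $X^{(q)}$ for Kronecker-sequences $X$. For Halton-sequences, the uniform distribution of $X^{(q)}$ was established in \cite{HKLP}. Kritzer, Larcher and Pillichshammer \cite[Theorem~2]{KLP} then obtained the bounds in the following theorem; see also the survey \cite[Section~2.8]{FKP}.

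\begin{theorem}\label{main}
Let $X$ be a sequence in $[0,1)^s$ with $kD_k(X)\le C(\log k)^s$ for all $k\ge2$. Then there are constants $c=c(q)>0$ and $c'=c'(q,s,C)$ such that, for all $N\ge3$,
\[
\frac{c}{\sqrt{\log N}}\le D_N(X^{(q)})\le c'\,\frac{(\log\log N)^s}{\sqrt{\log N}}.
\]
\end{theorem}

In \cite{KLP} the hypothesis is imposed on $\widetilde D_k(X)\ge D_k(X)$, so Theorem~\ref{main} contains the original statement. The proof given there, the only earlier one we know of, starts from a general theorem on index functions with unimodal multiplicities. To apply it to $s_q$, the authors use the theorem of Odlyzko and Richmond \cite{OR} on high convolutions and a local limit expansion from \cite{DL}. They then prove uniform discrepancy bounds for Halton- and $(t,s)$-sequences in order to cover these examples.

The proof below needs none of these steps. The counting error for a box is the average of $F(s_q(n)+1)-F(s_q(n))$, where $|F(k)|\le kD_k(X)$. This average is small because turning a digit $0$ into a $1$ raises $s_q$ by one, and a typical integer has about as many zeros as ones. The lower bound follows from Chebyshev's inequality and the pigeonhole principle.

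The tools have a history. Lemma~\ref{shift} and its proof specialize an exchangeable pair argument of R\"ollin and Ross \cite[Theorem~3.6]{RR} to digits, and the iteration in Section~\ref{sechalton} is that of \cite[Lemma~3.4]{RR}. Changing a random digit in order to study $s_2$ appears in Stein's lectures \cite{St}. Passing to the partial sums $F$ is classical in summability theory; compare \cite[Theorem~149]{Ha}. Related recent work includes that of Bergelson, Reilly and Richter \cite{BRR} on equidistribution along arithmetic functions, and that of Wang and Yi \cite{WY} on ergodic averages along $s_q(n)$. As we do, Wang and Yi cut the range of $n$ into blocks of a single length. Our contribution is the direct route from these ideas to the discrepancy bounds.

Section~\ref{secdef} fixes notation. Section~\ref{secgen} proves an explicit inequality for arbitrary sequences, from which Theorem~\ref{main} is read off in Section~\ref{secmain}. The rest is not needed for Theorem~\ref{main}: Section~\ref{sechalton} sharpens it for Halton- and van der Corput-sequences, and Section~\ref{secother} reproves the general theorem of \cite{KLP}.

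\section{Notation and basic observations}\label{secdef}

We write $\NN=\{1,2,\ldots\}$, $\NN_0=\NN\cup\{0\}$ and $\Delta F(k):=F(k+1)-F(k)$. The base $q$ digits of $n$ are $n_0,n_1,\ldots$, so that $n=\sum_j n_jq^j$. The symbols $\ll$ and $O$ denote bounds up to a constant factor independent of $N$.

Given $X$ and a box $J$, let
\[
F_J(k):=\#\{0\le i<k:\bsx_i\in J\}-k\lambda(J).
\]
Then $F_J(0)=0$ and $|F_J(k)|\le kD_k(X)$. Moreover, $\Delta F_J(k)=1_J(\bsx_k)-\lambda(J)$ lies in $[-1,1]$, and for every $g:\NN_0\to\NN_0$,
\begin{equation}\label{basic}
ND_N((\bsx_{g(n)})_{n\ge0})=\sup_J\left|\sum_{n=0}^{N-1}\Delta F_J(g(n))\right|.
\end{equation}
Letting $J$ shrink to the point $\bsx_k$ shows that
\begin{equation}\label{atom}
ND_N((\bsx_{g(n)})_{n\ge0})\ge\#\{0\le n<N:g(n)=k\}\qquad\text{for all }k\in\NN_0.
\end{equation}

\section{A general inequality}\label{secgen}

We begin by showing that the distribution of $s_q$ is nearly invariant under a shift by one.

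\begin{lemma}\label{shift}
Let $m,M\in\NN$ with $q^m\mid M$. Let $F:\NN_0\to\RR$ satisfy $|F(k)|\le B$ for $0\le k\le1+\max_{n<M}s_q(n)$. Then
\[
\left|\frac1M\sum_{n=0}^{M-1}\Delta F(s_q(n))\right|\le2B\sqrt{\frac qm}.
\]
\end{lemma}

\begin{proof}
Let $\EE$ denote the average over $0\le n<M$. For $a\in\{0,1\}$ put
\[
Y_a(n):=\frac qm\,\#\{0\le j<m:n_j=a\}.
\]
Since $q^m\mid M$, the digits $n_0,\ldots,n_{m-1}$ are independent and uniformly distributed. Hence $Y_a$ has mean $1$ and variance $(q-1)/m$, and so $\EE|1-Y_a|\le\sqrt{q/m}$.

For $j<m$, the map $n\mapsto n+q^j$ is a bijection from $\{n<M:n_j=0\}$ to $\{n<M:n_j=1\}$ which raises $s_q$ by one. Summing over $j$ gives $\EE[Y_0F(s_q+1)]=\EE[Y_1F(s_q)]$. Therefore
\[
\EE[F(s_q+1)-F(s_q)]=\EE[(1-Y_0)F(s_q+1)]-\EE[(1-Y_1)F(s_q)],
\]
and each term on the right is at most $B\sqrt{q/m}$ in absolute value.
\end{proof}

\begin{theorem}\label{general}
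Let $X$ be any sequence in $[0,1)^s$, let $N\ge q^2$, and put $L:=\log_qN$. Then
\[
\frac{1}{3q^2\sqrt L}\le D_N(X^{(q)})\le4\sqrt{\frac qL}\,\max_{1\le k\le2qL}kD_k(X)+\frac1{\sqrt N}.
\]
\end{theorem}

\begin{proof}
\begin{enumerate}
\item For the lower bound let $d:=\lfloor L\rfloor$. On $\{0,\ldots,q^d-1\}$ the function $s_q$ is a sum of $d$ independent digits and has variance $d(q^2-1)/12$. By Chebyshev's inequality, at least two thirds of these integers have a digit sum within $q\sqrt d/2$ of the mean. This range contains at most $2q\sqrt d$ integers, so one of them is attained at least $q^{d-1}/(3\sqrt d)\ge N/(3q^2\sqrt L)$ times. Now use \eqref{atom}.

\item For the upper bound let $m:=\lfloor L/2\rfloor\ge L/4$, and let $M$ be the largest multiple of $q^m$ not exceeding $N$. For $n<N$ we have $s_q(n)+1\le(q-1)(L+1)+1\le2qL$. Thus Lemma~\ref{shift} applies to every $F_J$ with $B:=\max_{1\le k\le2qL}kD_k(X)$. In \eqref{basic}, with $g=s_q$, the terms with $n<M$ therefore contribute at most $4NB\sqrt{q/L}$. The others contribute at most $N-M<q^m\le\sqrt N$.\qedhere
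\end{enumerate}
\end{proof}

\section{Indexing low-discrepancy sequences by $s_q$}

\subsection{The main theorem, Halton- and $(t,s)$-sequences}\label{secmain}

\begin{proof}[Proof of Theorem~\ref{main}]
For $N\ge q^2$ apply Theorem~\ref{general}, in which the maximum is at most $1+C(\log(2qL))^s\ll(\log\log N)^s$. For $3\le N<q^2$ the trivial bounds $1/N\le D_N(X^{(q)})\le1$ suffice.
\end{proof}

It is classical that $kD_k(X)\le C(\log k)^s$ for all $k\ge2$ if $X$ is a Halton-sequence in pairwise co-prime bases $b_1,\ldots,b_s$, with $C=C(b_1,\ldots,b_s)$, or a $(t,s)$-sequence in base $b$, with $C=C(b,s,t)$; see \cite[Chapters~3 and~4]{Nie}. So we recover \cite[Corollary~1]{KLP} at once.

\begin{corollary}
The bounds of Theorem~\ref{main} hold for Halton-sequences, with $c'=c'(q,b_1,\ldots,b_s)$, and for $(t,s)$-sequences in base $b$, with $c'=c'(q,b,s,t)$.
\end{corollary}

\subsection{A refinement for Halton- and van der Corput-sequences}\label{sechalton}

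Recall that the Halton-sequence is given by $\bsx_k=(\varphi_{b_1}(k),\ldots,\varphi_{b_s}(k))$, where $\varphi_b(\sum_rk_rb^r):=\sum_rk_rb^{-r-1}$ for base $b$ digits $k_r$. For $s=1$ it is the van der Corput-sequence. Call a box in $[0,1)^s$ {\it elementary} if it has the form $\prod_i[a_ib_i^{-d_i},(a_i+1)b_i^{-d_i})$ with $a_i,d_i\in\NN_0$. By the Chinese Remainder Theorem, the indices $k$ for which $\bsx_k$ lies in a given elementary box of volume $1/Q$ form one residue class modulo $Q$.

The case $s=1$, $q<14$ of the next theorem is \cite[Theorem~3]{KLP}, where it is proved by means of $b$-adic characters. We have not seen the bound for $s\ge2$ in the literature.

\begin{theorem}\label{halton}
Let $q\ge2$ and let $X$ be the Halton-sequence in pairwise co-prime bases $b_1,\ldots,b_s\ge2$. Then, with a constant depending only on $q$ and the bases,
\[
D_N(X^{(q)})\ll\frac{(\log\log N)^{s-1}}{\sqrt{\log N}}.
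\]
\end{theorem}

\begin{proof}
Put $m:=\lfloor\frac14\log_qN\rfloor$ and $\varepsilon:=2\sqrt{q/m}$, where we may take $N$ so large that $\varepsilon\le1/2$. Let $\ell:=\lceil\log_2(1/\varepsilon)\rceil$, and let $M$ be the largest multiple of $q^{2m}$ not exceeding $N$. As $N-M<\sqrt N$, it is enough to prove $D_M(X^{(q)})\ll\varepsilon\ell^{s-1}$. Write $\mu(J)$ for the proportion of $n<M$ with $\bsx_{s_q(n)}\in J$.

Let $H:\NN_0\to\RR$ be bounded. By Lemma~\ref{shift}, the function
\[
K(k):=q^{-m}\sum_{0\le u<q^m}\Delta H(k+s_q(u))
\]
satisfies $|K|\le\varepsilon\sup|H|$. Since $s_q(u+q^mv)=s_q(u)+s_q(v)$ for $u<q^m$, a second use of the lemma gives
\begin{equation}\label{twice}
\left|\frac1M\sum_{0\le n<M}\Delta^2H(s_q(n))\right|
=\left|\frac{q^m}M\sum_{0\le v<M/q^m}\Delta K(s_q(v))\right|\le\varepsilon^2\sup|H|.
\end{equation}

If $J$ is elementary of volume $1/Q$, then $F_J$ has period $Q$ and $|F_J|\le1$. Let $\overline F$ be its mean over a period. Then $H(k):=\sum_{0\le i<k}(F_J(i)-\overline F)$ also has period $Q$, so $|H|\le2Q$, and $\Delta^2H=\Delta F_J$. Lemma~\ref{shift} and \eqref{twice} yield
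\begin{equation}\label{elem}
|\mu(J)-\lambda(J)|\le\min(\varepsilon,2Q\varepsilon^2).
\end{equation}

It remains to pass to general boxes. By inclusion--exclusion, at the cost of a factor $2^s$, we need only consider $\prod_{i=1}^s[0,\alpha_i)$. Rounding $\alpha_i$ down or up to a multiple of $b_i^{-\ell}$ changes the volume by at most $\varepsilon$. As $\mu$ is monotone, we may thus assume that $\alpha_i$ is such a multiple for each $i<s$. The digit expansions of these numbers split the box into $O(\ell^{s-1})$ pieces $I\times[0,\alpha_s)$, with $I$ elementary in the first $s-1$ coordinates. We show that $|\mu-\lambda|\ll\varepsilon$ on each piece. Let $1/P$ be the volume of $I$; for $s=1$ there is one piece, and $P=1$.

If $P\ge1/\varepsilon$, then \eqref{elem} for $I\times[0,1)$ shows that both $\mu$ and $\lambda$ give the piece mass at most $2\varepsilon$. Otherwise put $b:=b_s$ and choose $R\in\NN$ with $1/\varepsilon\le Pb^R<b/\varepsilon$. Rounding $\alpha_s$ down or up to a multiple of $b^{-R}$ changes the volume of the piece by at most $\varepsilon$. Either rounded piece splits into elementary boxes, at most $b$ of volume $1/(Pb^r)$ for each $0\le r\le R$. By \eqref{elem} and monotonicity, the error on the piece is at most
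\[
\varepsilon+\sum_{r=0}^Rb\cdot2Pb^r\varepsilon^2\le(1+4b^2)\varepsilon.\qedhere
\]
\end{proof}

\section{Other index-transformations}\label{secother}

Formula \eqref{basic} also leads to the general result \cite[Theorem~1]{KLP}, with the same constants. One summation by parts replaces the sorting of multiplicities and the multi-set decomposition used there. A function on $\NN_0$ is {\it unimodal} if it is first non-decreasing and then non-increasing.

\begin{theorem}
Let $X$ be a sequence in $[0,1)^s$ with $k\widetilde D_k(X)\le f(k)$ for all $k\in\NN$, where $f$ is non-decreasing. Let $g:\NN_0\to\NN_0$, and let $1=N_0<N_1<\cdots$ be integers with $N_j\mid N_{j+1}$. For $A,j,k\in\NN_0$ put
\begin{gather*}
G_{A,j}(k):=\#\{AN_j\le n<(A+1)N_j:g(n)=k\},\\
G_j:=\max_{A,k}G_{A,j}(k),\qquad v_j:=\max_A\#\{k:G_{A,j}(k)>0\}.
\end{gather*}
Let $N_d\le N<N_{d+1}$.
\begin{enumerate}
\item We have $ND_N((\bsx_{g(n)})_{n\ge0})\ge\max_kG_{0,d}(k)$.
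\item If every $G_{A,j}$ is unimodal, then
\[
ND_N((\bsx_{g(n)})_{n\ge0})\le\sum_{j=0}^d\frac{N_{j+1}}{N_j}\,G_jf(v_j).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from \eqref{atom}. For the second, split $[0,N)$, longest blocks first, into blocks $[AN_j,(A+1)N_j)$, fewer than $N_{j+1}/N_j$ for each $j\le d$. It suffices to show that such a block contributes at most $G_jf(v_j)$ to \eqref{basic}.

Let $G:=G_{A,j}$ and $G(-1):=0$. By unimodality, the support of $G$ is an interval $\{w,\ldots,w+v-1\}$ with $v\le v_j$, and $\sum_k|G(k-1)-G(k)|\le2G_j$. Any two of $F_J(w),\ldots,F_J(w+v)$ differ by at most $f(v_j)$, so they all lie within $f(v_j)/2$ of some number $z$. Hence
\[
\left|\sum_kG(k)\Delta F_J(k)\right|
=\left|\sum_{k=w}^{w+v}\bigl(G(k-1)-G(k)\bigr)\bigl(F_J(k)-z\bigr)\right|\le G_jf(v_j).\qedhere
\]
\end{proof}

\end{document}
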